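# One identity for the local logarithmic Sobolev inequalities under CD(ρ, n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bakry, Bolley and Gentil proved that the curvature-dimension condition CD(ρ, n) is equivalent to a local logarithmic Sobolev inequality, and also to a reverse inequality that contains their Li–Yau estimate. We give a shorter proof. By the product rule, the deficit in each inequality is an integral of one function, an averaged curvature-dimension defect, against an explicit weight. All four implications, and the accompanying bound on $LP_tf/P_tf$, follow by reading off signs. The proof uses no comparison theorem, case distinction or Taylor expansion.

## 1. The theorem

### Setting

We work in the setting of [1]. Let $(P_t)$ be the semigroup of a Markov diffusion triple, with generator $L$, and put
$$
\Gamma(f,g)=\tfrac12\big(L(fg)-fLg-gLf\big),\qquad \Gamma(f)=\Gamma(f,f),\qquad
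\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf).
$$
The diffusion property is $L\phi(f)=\phi'(f)Lf+\phi''(f)\Gamma(f)$. Test functions lie in an algebra $\mathcal A$ of bounded functions, which contains the constants and is stable under $P_t$ and under composition with smooth functions. The condition CD(ρ, n) is
$$
\Gamma_2(h)\ge\rho\,\Gamma(h)+\tfrac1n(Lh)^2\qquad\text{for all }h\in\mathcal A .
$$

As in [1], we follow the usual convention of Γ-calculus that one may differentiate under the semigroup. Explicitly, let $f\in\mathcal A$ with $\inf f>0$, and let $F(g)$ be $g$, $g\log g$ or $\Gamma(g)/g$. Then $(s,r)\mapsto P_s(F(P_rf))(x)$ is $C^1$ on $[0,\infty)^2$, and its derivatives are computed from $\partial_sP_s=P_sL=LP_s$. This is what justifies the formulas for $\Lambda'$ and $\Lambda''$ in [1, Section 3]. It is automatic on a closed weighted manifold.

### Statement

Fix $\rho\in\mathbb R$ and $n\ge1$. Given a positive $f\in\mathcal A$, a time $t>0$ and a point $x$, write $\operatorname{Ent}_{P_t}(f)=P_t(f\log f)-P_tf\log P_tf$. Define the following numbers, evaluating all functions at $x$:
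$$
\ell=\frac2n\frac{LP_tf}{P_tf},\qquad \lambda=2\rho\ell-\rho^2,\qquad
A=(\rho-\ell)t+\frac2n\frac{\operatorname{Ent}_{P_t}(f)}{P_tf},
$$
$$
w_-=\rho-\ell+\frac2n\frac{\Gamma(P_tf)}{(P_tf)^2},\qquad
w_+=\rho-\ell+\frac2n\frac{P_t(\Gamma(f)/f)}{P_tf}.
$$
Let $S$ be the solution of
$$
S''+\lambda S=0,\qquad S(0)=0,\quad S'(0)=1 .
$$
Thus $S(s)=\sin(\sqrt\lambda\,s)/\sqrt\lambda$, which is an entire function of $\lambda$. If $\lambda t^2<\pi^2$, then $S>0$ on $(0,t]$.

**Theorem** (Bakry–Bolley–Gentil [1, Theorem 2.2]). *The following are equivalent.*

*(i) The condition* CD(ρ, n) *holds.*

*(ii) For all positive $f\in\mathcal A$, all $t>0$ and all $x$,*
$$\lambda t^2<\pi^2\qquad\text{and}\qquad e^{-A}\le S'(t)-S(t)\,w_- .$$

*(iii) For all positive $f\in\mathcal A$, all $t>0$ and all $x$,*
$$\lambda t^2<\pi^2\qquad\text{and}\qquad e^{A}\le S'(t)+S(t)\,w_+ .$$

### Agreement with the notation of [1]

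The paper [1] takes $\rho\ne0$ and uses the variable $X=\frac4{n\rho}\frac{LP_tf}{P_tf}$. Then $\ell=\rho X/2$ and $\lambda=\rho^2(X-1)$, so $\lambda t^2<\pi^2$ is their bound $X<1+\pi^2/(\rho^2t^2)$. Their prefactor, written as
$$
\frac{\sinh(\rho t\sqrt{1-X})}{\rho\sqrt{1-X}}\qquad\text{or}\qquad\frac{\sin(\rho t\sqrt{X-1})}{\rho\sqrt{X-1}},
$$
is $S(t)$. Their two auxiliary functions are
$$
\Phi_t(X)=\frac{S'(t)}{S(t)}-(\rho-\ell),\qquad \tilde\Phi_t(X)=\frac{S'(t)}{S(t)}+(\rho-\ell).
$$
Hence the inequalities in (ii) and (iii) read
$$
\exp\Big(-\frac2n\frac{\operatorname{Ent}_{P_t}(f)}{P_tf}+\frac{t\rho}2X-\rho t\Big)\le S(t)\Big(\Phi_t(X)-\frac2n\frac{\Gamma(P_tf)}{(P_tf)^2}\Big),
$$
$$
\exp\Big(\frac2n\frac{\operatorname{Ent}_{P_t}(f)}{P_tf}-\frac{t\rho}2X+\rho t\Big)\le S(t)\Big(\tilde\Phi_t(X)+\frac2n\frac{P_t(\Gamma(f)/f)}{P_tf}\Big),
$$
exactly as in [1]. Since its left side is positive, the first inequality contains their Li–Yau estimate
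$$
\frac{\Gamma(P_tf)}{(P_tf)^2}<\frac n2\,\Phi_t(X).
$$

## 2. Previous proofs, and what is new

Bakry and Ledoux [3] proved the case $\rho=0$; see also [2, Section 6.7]. For general $\rho$, the only proof of the full equivalence that I know is the one in [1]. It starts from the Bakry–Ledoux computation of two derivatives of $\Lambda(s)=P_s(P_{t-s}f\log P_{t-s}f)$ and treats the two directions by different methods.

- **Direct implications.** An exponential substitution gives a function $H$ with $H''\le-\lambda H$. A three-case comparison theorem, quoted from [9, Theorem 14.28], bounds $\lambda$ and gives a two-point interpolation inequality for $H$. This is differentiated at each endpoint and translated back according to the sign of $\lambda$.
- **Converse implications.** The inequality in (ii) is expanded to second order in $\varepsilon$ at $f=1+\varepsilon h$, which requires expanding the hyperbolic functions of $X$. The result is a dimensional reverse Poincaré inequality, which is then expanded to second order in $t$. Only the outcomes of these expansions are given in [1], and the corresponding computation for (iii) is left to the reader.

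Other approaches cover parts of the theorem. Bakry and Qian [4] had obtained the Li–Yau estimate on part of the range of $X$. The test-function method of Baudoin and Garofalo [5] gives that estimate on the whole range (see [1, Section 5.1] and Cheng–Wang [6]), but those derivations do not include the entropy term or the converses. Clerc, Conforti and Gentil [7] interpret the direct implications under CD(ρ, ∞) and CD(0, n) through the Schrödinger problem. Eskenazis and Shenfeld [8] prove matrix versions on space forms by stochastic methods.

**What is new.** We compute the deficits in (ii) and (iii) exactly, before making any curvature assumption. The results are formulas (6) and (7) below. Because they are equalities, they prove the direct and converse implications together. This removes the comparison theorem, the interpolation inequality and its differentiation, the intermediate Poincaré inequalities, and all four second-order expansions. The case $\rho=0$ is included without a limit.

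The ingredients are classical. Step 1 is the Bakry–Ledoux computation, which we prove in full. Step 2 is Sturm's Wronskian identity, and its integrating factor is the function $H$ of [1] up to a constant. Sine test functions are also used for the Li–Yau estimate in [6].

## 3. Proof

Fix $f,t,x$, and suppose for now that $\inf f>0$. Steps 1 and 2 use no curvature assumption.

### Step 1. The function $w$

For $0\le s\le t$ put
$$
g=P_{t-s}f,\qquad v=\log g,\qquad \langle\varphi\rangle_s=\frac{P_s(g\varphi)(x)}{P_tf(x)} .
$$
Then $\langle\cdot\rangle_s$ is the mean with respect to a probability measure. Since $Lv+\Gamma(v)=Lg/g$ and $P_sLg=LP_tf$, we have $\frac2n\langle Lv+\Gamma(v)\rangle_s=\ell$ for every $s$. We may therefore define
$$
w(s)=\rho-\tfrac2n\langle Lv\rangle_s=\rho-\ell+\tfrac2n\langle\Gamma(v)\rangle_s . \tag{1}
$$

Because $(\partial_s+L)g=0$, every time-dependent function $\varphi$ satisfies
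$$
(\partial_s+L)(g\varphi)=g\,\big(\partial_s\varphi+L\varphi+2\Gamma(v,\varphi)\big).
$$
Take $\varphi=v$ and $\varphi=\Gamma(v)$, and use $\partial_sv=-Lv-\Gamma(v)$ and $\partial_s\Gamma(v)=2\Gamma(v,\partial_sv)$. This gives
$$
(\partial_s+L)(gv)=g\,\Gamma(v),\qquad(\partial_s+L)\big(g\,\Gamma(v)\big)=2g\,\Gamma_2(v). \tag{2}
$$
Hence $\frac d{ds}\langle v\rangle_s=\langle\Gamma(v)\rangle_s$ and $w'=\frac4n\langle\Gamma_2(v)\rangle_s$.

Since $\langle v\rangle_t-\langle v\rangle_0=\operatorname{Ent}_{P_t}(f)/P_tf$, the second expression in (1) shows that
$$
w(0)=w_-,\qquad w(t)=w_+,\qquad\int_0^tw\,ds=A. \tag{3}
$$
Square the first expression in (1), and add $\lambda=\frac{4\rho}n\langle Lv+\Gamma(v)\rangle_s-\rho^2$. The result is $w^2+\lambda=\frac{4\rho}n\langle\Gamma(v)\rangle_s+\frac4{n^2}\langle Lv\rangle_s^2$. Therefore
$$
D:=w'-w^2-\lambda=\frac4n\Big(\langle\Gamma_2(v)\rangle_s-\rho\,\langle\Gamma(v)\rangle_s-\frac1n\langle Lv\rangle_s^2\Big). \tag{4}
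$$

### Step 2. The identity

Let $W(s)=\int_0^sw$. For every $y\in C^2[0,t]$, the product rule gives
$$
\big(e^{-W}(y'+wy)\big)'=e^{-W}\,(y''+\lambda y+Dy). \tag{5}
$$
Integrate over $[0,t]$ and use (3). The choices $y=S(t-s)$, $y=S(s)$ and $y=\sin(\pi s/t)$ give, in that order,
$$
S'(t)-S(t)w_--e^{-A}=\int_0^te^{-W}\,S(t-s)\,D\;ds, \tag{6}
$$
$$
S'(t)+S(t)w_+-e^{A}=\int_0^te^{A-W}\,S(s)\,D\;ds, \tag{7}
$$
$$
-\frac\pi t\big(1+e^{-A}\big)=\int_0^te^{-W}\sin\Big(\frac{\pi s}t\Big)\Big(D+\lambda-\frac{\pi^2}{t^2}\Big)ds. \tag{8}
$$
In (7) we have multiplied both sides by $e^A$.

### Step 3. The signs

**Suppose that CD(ρ, n) holds.** Applying it to $v$ in (4) gives
$$
D\ge\tfrac4{n^2}\big(\langle(Lv)^2\rangle_s-\langle Lv\rangle_s^2\big)\ge0 .
$$
The left side of (8) is negative, so $\lambda<\pi^2/t^2$. Then $S>0$ on $(0,t]$, so the integrals in (6) and (7) are nonnegative. This proves (ii) and (iii) when $\inf f>0$.

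For a general positive $f$, apply this to $f+\varepsilon$ and let $\varepsilon\downarrow0$. We obtain the inequality in (ii), together with $\lambda t^2\le\pi^2$. If $\lambda t^2=\pi^2$, that inequality would read $e^{-A}\le-1$. So $\lambda t^2<\pi^2$ and $S(t)>0$. The inequality in (iii) then passes to the limit by monotone convergence of $\Gamma(f)/(f+\varepsilon)$.

**Suppose that CD(ρ, n) fails.** Choose $h\in\mathcal A$ and $x$ such that
$$
\kappa:=\Big(\Gamma_2(h)-\rho\,\Gamma(h)-\tfrac1n(Lh)^2\Big)(x)<0,
$$
and take $f=e^h$. The quantities $\lambda$, $w$ and $w'$, and hence $D$, are continuous functions of $(s,t-s)\in[0,\infty)^2$. By (4), $D$ equals $4\kappa/n$ at $(0,0)$. So for small $t$ we have $D<0$ on $[0,t]$ and $\lambda t^2<\pi^2$. The integrals in (6) and (7) are then negative, so both (ii) and (iii) fail. ∎

## 4. Two remarks

Neither remark is needed for the proof above.

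**Equality.** Assume CD(ρ, n) and $\inf f>0$. By (6) and (7), equality holds in (ii) at $(f,t,x)$ if and only if it holds in (iii). Each is equivalent to $D\equiv0$ on $[0,t]$.

**The converse is local.** For $f=e^h$, formulas (6) and (7) show that both deficits equal
$$
\tfrac2n\,\kappa\,t^2+o(t^2). \tag{9}
$$
On a noncompact space with no curvature bound known in advance, one may prefer not to differentiate under $P_s$. Formula (9), and hence the converse, remains valid assuming only pointwise Taylor expansions at $t=0$, which is what the converse in [1] uses.

Indeed, put $J=\Gamma(f)/f$, $K=f\,\Gamma_2(h)$, $J_t=\Gamma(P_tf)/P_tf$ and $E_t=\operatorname{Ent}_{P_t}(f)$. The pointwise identities (2) give $\partial_tE_t=LE_t+J_t$ and $\partial_tJ_t|_{t=0}=LJ-2K$. Hence
$$
E_t=tJ+t^2(LJ-K)+o(t^2),\qquad J_t=J+t(LJ-2K)+o(t),\qquad P_tJ=J+tLJ+o(t).
$$
It follows that $\pm(tw_\pm-A)=\frac2n\Gamma_2(h)\,t^2+o(t^2)$. Since $S(t)=t+O(t^3)$, $S'(t)=1-\lambda t^2/2+O(t^4)$ and $A=O(t)$, we get
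$$
S'(t)\pm S(t)w_\pm-e^{\pm A}=\tfrac2n\Gamma_2(h)\,t^2-\tfrac12\big(\lambda t^2+A^2\big)+o(t^2).
$$
Finally, $A/t\to\rho-\frac2nLh$ and $\lambda\to\frac{4\rho}n(Lh+\Gamma(h))-\rho^2$, which gives (9).

## References

1. D. Bakry, F. Bolley, I. Gentil, *The Li–Yau inequality and applications under a curvature-dimension condition*, Ann. Inst. Fourier 67 (2017), 397–421; arXiv:1412.5165.
2. D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Grundlehren 348, Springer, 2014.
3. D. Bakry, M. Ledoux, *A logarithmic Sobolev form of the Li–Yau parabolic inequality*, Rev. Mat. Iberoam. 22 (2006), 683–702.
4. D. Bakry, Z. Qian, *Harnack inequalities on a manifold with positive or negative Ricci curvature*, Rev. Mat. Iberoam. 15 (1999), 143–179.
5. F. Baudoin, N. Garofalo, *Perelman's entropy and doubling property on Riemannian manifolds*, J. Geom. Anal. 21 (2011), 1119–1131.
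6. L.-J. Cheng, F.-Y. Wang, *Probability versions of Li–Yau type inequalities and applications*, arXiv:2411.03712.
7. G. Clerc, G. Conforti, I. Gentil, *On the variational interpretation of local logarithmic Sobolev inequalities*, arXiv:2011.05207.
8. A. Eskenazis, Y. Shenfeld, *Intrinsic dimensional functional inequalities on model spaces*, arXiv:2303.00784.
9. C. Villani, *Optimal Transport: Old and New*, Grundlehren 338, Springer, 2009.
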